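\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bn}{\mathbf n}
\newcommand{\mb}{\mathbf m}
\newcommand{\hh}{\hat{\mathbf h}}

\begin{document}

\title{Exact magnetic-polaron ground states and magnetization\\ in a model of electron-doped CaMnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a gas of one-electron magnetic polarons is an exact ground state of the classical-spin model with competing double exchange (DE) and superexchange (SE), up to doping $x=1/3$ in the chain and $x=1/7$ on the cubic lattice, whenever SE exceeds a threshold. The spontaneous moment $M_0$ is obtained exactly. In a nonempty interval of couplings the polarons are fully polarized. There, at low doping, the law $M=M_0+\chi H$ holds without corrections in a finite range of fields, with explicit $M_0$ and $\chi$.
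\end{abstract}

\maketitle

The aim of this work is to establish the polaron picture of electron-doped CaMnO$_3$ rigorously in its simplest model. The parent compound is a G-type antiferromagnetic (AF) insulator. An added $e_g$ electron gains kinetic energy by aligning nearby $t_{2g}$ spins, and may trap itself in a small ferromagnetic (FM) region. Aliaga, Causa, Tovar and Alascio~\cite{act} described the magnetization of Ca$_{1-x}$Y$_x$MnO$_3$ by $M=M_0+\chi H$. They interpreted it with Monte Carlo calculations on a 48-site DE--SE chain, which gave polarons, $M_0\propto x$, and a nearly constant $\chi$.

Polarons and periodic FM islands have also been found in other studies of the chain~\cite{batista,koshibae}. The closest work is the zero-field phase diagram of Vallejo, L\'opez-Ur\'ias, Navarro and Avignon~\cite{vallejo}, obtained by optimizing spin angles and by Monte Carlo calculations. At low doping they find FM--AF phase separation when the ratio $J$ of SE to hopping is below about $0.12$. Above this value they find three-site polarons, which become canted at $J=1/(4\sqrt2)$. The one-dimensional case of the energy formula (\ref{energy}) below is theirs. On the cubic lattice, seven-site polarons were obtained variationally by Chen and Allen~\cite{chen} in a model with lattice distortions, and were studied further in Refs.~\cite{meskine,daghofer}.

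These calculations do not exclude other spin textures in an infinite system at finite doping. Here we derive lower bounds valid for all textures, including noncoplanar ones, in zero and in finite field. As far as we know, the optimality of the polaron gas has not been proved before, and the magnetization formulas are new even for the chain.

We take the model of Ref.~\cite{act}, with infinite Hund coupling, on the lattice $\mathbb Z^d$ with $z=2d$ neighbors:
\begin{equation}
\mathcal H=-\sum_{ij}T_{ij}c_i^\dagger c_j+J\sum_{\langle ij\rangle}\bn_i\cdot\bn_j-h\sum_i n_i^\parallel .
\end{equation}
Energies are in units of the hopping $t$, and $J=KS^2/t$. The unit vectors $\bn_i$ are the core spins, and $\parallel$ denotes the component along the field direction $\hh$. If $\xi_i$ is the spinor along $\bn_i$, then $T_{ij}=\langle\xi_i|\xi_j\rangle$ for neighbors and $T_{ij}=0$ otherwise, so Berry phases are included. For a bond $b=\langle ij\rangle$ we write
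\[
\mb_b=\tfrac12(\bn_i+\bn_j),\qquad w_b=|T_{ij}|^2=|\mb_b|^2 .
\]
Let $\mathcal E(x,h)$ be the ground-state energy per site of $N=xV$ electrons in a box of $V\to\infty$ sites. Then $M=-\partial\mathcal E/\partial h$, and $M_0$ is its limit as $h\to0^+$. Define
\[
J_0=\frac1{4\sqrt z},\qquad u=\min(1,J_0/J),\qquad \varepsilon=u\sqrt z-2Jzu^2 .
\]

A \emph{star} consists of a center, its $z$ outer sites and the $z$ bonds joining them. A \emph{packing} is a set of centers of disjoint stars, that is, of sites at mutual distance at least 3. Distances are counted in lattice steps. A \emph{polaron gas} is obtained from the N\'eel state by rotating the spins of a packing until $|T_{ij}|=u$ on the star bonds, and putting one electron in the lowest level, $-u\sqrt z$, of each star. Each polaron lowers the energy by $\varepsilon$. For $J\le J_0$ the central spin is reversed and the star is fully polarized.

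Our result is the following. \emph{Let $d=1$ or $d\ge3$. There is a threshold $J_c$, depending on $d$ and satisfying $0<J_c<J_0$, with three properties.}

(A) \emph{For $0<x<1/(z+1)$,}
\begin{equation}
\mathcal E(x,0)=-dJ-\varepsilon x \label{energy}
\end{equation}
\emph{if and only if $J\ge J_c$. For $J_c<J<J_0$, polaron gases are the only ground states among finite distortions of the N\'eel state with $N$ electrons. In the chain, $0.1198<J_c\le17/(88\sqrt2)<0.137$.}

(B) \emph{For $J>J_c$ and $x\le1/(2z)$, $M_0=2ux$. For $J_c<J<J_0$ and all $x\le1/(z+1)$,}
\begin{equation}
M_0=\min\Bigl\{2x,\ \frac{2[1-(z+1)x]}{z-1}\Bigr\}. \label{tent}
\end{equation}

(C) \emph{For $J_c<J<J_0$ there is $h_0>0$, independent of $x$, such that for $x\le1/(2z)$ and $0<h<h_0$}
\begin{equation}
M=2x+\frac{1-2zx}{2zJ}\,h . \label{linear}
\end{equation}

The trial states use two packings known from coding theory~\cite{codes}:
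\begin{equation}
\sum_{\nu=1}^d\nu\, i_\nu\equiv0\pmod{z+1},\qquad
\sum_{\nu=1}^d(2\nu-1)\,i_\nu\equiv0\pmod{2z}. \label{codes}
\end{equation}
In the first, the $z$ unit vectors give all the nonzero residues, so the stars tile the lattice with density $1/(z+1)$. In the second they give all the odd residues, so the stars are disjoint, with density $1/(2z)$ and all centers on one sublattice. Subsets of the first packing show that $\mathcal E(x,0)\le-dJ-\varepsilon x$.

For the lower bounds, call a configuration on $\mathbb Z^d$ \emph{finite} if it equals a N\'eel state outside a finite set. A configuration in a box can be extended to a finite one at the cost of a surface term. Such terms vanish per site and will be omitted. The letters $C,c$ denote positive constants depending only on $d$ and $J$, and $\|\cdot\|$ is the Euclidean or Hilbert--Schmidt norm.

The spectrum of $T$ is symmetric and lies in $[-z,z]$. Let $\lambda_1\ge\lambda_2\ge\dots$ be its positive eigenvalues, followed by zeros. The zero-field energy relative to the N\'eel state is
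\[
E_N=2JW-\sum_{a\le N}\lambda_a,\qquad W=\sum_bw_b=\tfrac12\Tr T^2=\sum_a\lambda_a^2 .
\]
Writing the classical energy as a trace is a device familiar from the Peierls problem~\cite{peierls}. With $\lambda_*=u\sqrt z$, put
\[
G_J=E_N+\varepsilon N,\qquad
R=\sum_{a\le N}(\lambda_a-\lambda_*)^2+\sum_{a>N}\lambda_a^2,\qquad
Z=T^3-\lambda_*^2T .
\]
Then $\|Z\|^2\le CR$. For $J\ge J_0$, completing the square gives $G_J=2JR\ge0$, which proves Eq.~(\ref{energy}) in that range. For $J\le J_0$ we have $\lambda_*=\sqrt z$ and
\begin{equation}
G_J=2J_0R-2(J_0-J)(W-zN). \label{G}
\end{equation}
This is affine in $J$. Hence the couplings $J\in[0,J_0]$ for which $G_J\ge0$ for all finite configurations and all $N$ form an interval, which we define to be $[J_c,J_0]$.

Equation (\ref{energy}) holds on this interval. For $J<J_c$ some finite cluster has $G_J<0$. A small density of copies of it, with the other electrons in polarons, has energy below Eq.~(\ref{energy}). A large, lightly filled FM region has mean occupied $\lambda_a$ greater than $\sqrt z$, so $J_c>0$. In the chain, a long FM segment at filling $1/3$ has $G_J/N\to2J+\sqrt2-3\sqrt3/\pi$, which gives $J_c>0.1198$.

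The main difficulty is to show that $J_c<J_0$. For a packing $\Pi$, let $D_b=1-w_b$ on its star bonds and $D_b=w_b$ on all other bonds, and let $D=\sum_bD_b$. We shall prove that every finite configuration admits a packing, with $w_b>1/2$ on its star bonds, such that
\begin{equation}
A\equiv\Tr(T^4-zT^2)\le C\|Z\|^2-cD,\qquad Z=T^3-zT. \label{key}
\end{equation}
The proof has three steps: a sum rule, a rigidity statement and a stability estimate.

The sum rule uses plane waves on the surface $\Gamma=\{k:2\sum_\nu\cos k_\nu=\sqrt z\}$. We need a cubic-symmetric probability measure with support $\Gamma$ for which $q=\sum_\nu\cos2k_\nu$ has mean zero. For $d=1$ take $k=\pm\pi/4$. For $d\ge3$, $q=1-d<0$ where all the cosines are equal. At a vertex of the polytope of allowed cosines, at least $d-1$ of them are $\pm1$, so $q\ge d-2>0$. We can therefore take any symmetric measure with support $\Gamma$ and mix it with the orbit of one of these two points.

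Denote the average by a bar and put $\rho(r)=\overline{e^{ik\cdot r}}$. For unit lattice vectors $e$ we have $\rho(e)=1/\sqrt z$ and $\rho(2e)=0$. Squaring the equation of $\Gamma$ then shows that $\rho$ vanishes at every site at distance 2.

Consider the two-component row vectors $\phi_j=e^{ik\cdot j}\langle\xi_j|$ and $Y=T(T-\sqrt z)\phi$, and set
\[
\eta_j=\overline{\|Y_j\|^2},\qquad \zeta_j=\sum_l|Z_{jl}|^2 .
\]
The matrix $\Omega_{jl}=\overline{\phi_j\phi_l^\dagger}=\rho(j-l)\langle\xi_j|\xi_l\rangle$ equals $1+T/\sqrt z+\Omega'$, where $\Omega'$ connects only sites at distance at least 3. Expanding $\Tr\,\Omega\,T^2(T-\sqrt z)^2$, and using that odd powers of $T$ are traceless, we obtain the sum rule
\begin{equation}
\sum_j\eta_j=-A+\Tr\bigl[(T-2\sqrt z)Z\,\Omega'\bigr]. \label{sumrule}
\end{equation}

The rigidity statement is this: \emph{if a configuration, finite or not, has $\eta_j=\zeta_j=0$ everywhere, then $w_b=1$ on the star bonds of some packing and $w_b=0$ elsewhere.} To prove it, let $P_j=|\xi_j\rangle\langle\xi_j|$. Since $\sum_ee^{ik\cdot e}=\sqrt z$ on $\Gamma$,
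\[
Y_j=-e^{ik\cdot j}\sum_rg(r)e^{ik\cdot r},\qquad
g(r)=\sum_{e+e'=r}\langle\xi_j|P_{j+e}(1-P_{j+r}).
\]
The sum over $r$ vanishes on $\Gamma$, and so do its parts of definite parity in each $k_\nu$. In the variables $c_\nu=\cos k_\nu$, $\Gamma$ contains an open piece of the hyperplane $\sum c_\nu=\sqrt{d/2}$. The fully even part is an even quadratic polynomial in the $c_\nu$, and hence a multiple of $(\sum c_\nu)^2-d/2$. Thus $g(2e_\nu)+g(-2e_\nu)$ does not depend on $\nu$. The part odd in $k_\nu$ alone is $\sin k_\nu$ times a homogeneous linear form in the cosines. This form must vanish identically, so $g(2e_\nu)=g(-2e_\nu)$. It follows that
\begin{equation}
\|g(2e)\|^2=w_{j,j+e}\,(1-w_{j+e,j+2e})\quad\text{is the same for all $z$ directions $e$.} \label{rigid}
\end{equation}

Now $Z_{j,j+3e}=0$, so a maximal run of nonzero bonds along a lattice line has at most two bonds. At either end of a run, the quantity (\ref{rigid}) vanishes in the outward direction and hence in the inward one. The run therefore has exactly two bonds, both with $w=1$. At its middle site the quantity (\ref{rigid}) equals 1. That site is thus the center of a star with $w=1$, whose straight continuations have $w=0$. In particular, no two centers are adjacent. All spins are now collinear, so we may take $T_{ij}\in\{0,1\}$. Two centers at distance 2 would produce a nonzero entry of $Z$ at distance 3. The centers therefore form a packing, as claimed.

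For the stability estimate, fix $\delta=1/(16z^4)$. Call a site \emph{good} if some packing has $D_b\le\delta$ on all bonds within distance 12 of it. Let $B$ be the number of remaining, \emph{bad}, sites. There are $r_0$ and $\kappa>0$ such that $\sum_{|j-i|\le r_0}(\eta_j+\zeta_j)\ge\kappa$ at every bad site $i$. Otherwise, by compactness, a sequence of configurations with a bad origin would converge sitewise to one with $\eta=\zeta=0$, contradicting rigidity. Hence
\begin{equation}
B\le C\Bigl(\sum_j\eta_j+\|Z\|^2\Bigr). \label{bad}
\end{equation}

Call a bond \emph{strong} if $w_b>1/2$ and \emph{weak} otherwise. Near a good site $i$ the strong bonds form disjoint stars. Let $\omega_i$ be the sum of $w_b$ over weak bonds within distance 4 of $i$. Let $\Delta_i$ be the sum of $1-w_b$ over the star containing $i$, or zero if there is none. Put $\Delta=\sum_{i\ \rm good}\Delta_i$. We claim that
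\begin{equation}
\sum_{i\ \rm good}\omega_i\le C\|Z\|^2 . \label{weak}
\end{equation}
Take a weak bond $\langle jl\rangle$ counted in $\omega_i$. If $j$ lies in no star, let $f=|j\rangle$. If $j$ is an outer site of a star with center $o$, let $j'=2o-j$ and $f=|j\rangle-(T_{oj}/T_{oj'})|j'\rangle$. The vector $v=Tf$ has $|v_l|^2=w_{jl}$. It is supported at distance exactly 1 from $j$ in the first case, and exactly 2 from $o$ in the second. It therefore vanishes on every center and on at least one outer site of every star.

Let $T_0$ be $T$ with the strong entries normalized to modulus 1 and the weak ones removed. On a star with center $o$, $T_0^2/z$ projects on $|o\rangle$ and $T_0|o\rangle$. By the Schwarz inequality, at most a fraction $1-1/z$ of $\|v\|^2$ lies in these directions, so $\|(T_0^2-z)v\|\ge\sqrt z\,\|v\|$. Also $\|(T^2-T_0^2)v\|\le2z^2\sqrt\delta\,\|v\|=\|v\|/2$. Thus $w_{jl}\le4\|Zf\|^2$, and summation gives Eq.~(\ref{weak}).

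Next we estimate $A=\sum_i(TZ)_{ii}$. A bad site contributes at most $C\sqrt{\zeta_i}$ in modulus. At a good site, the walks using only strong bonds contribute $-\Delta_i$ times the sum of $w_b$ over the strong bonds at $i$. That sum lies between $1/2$ and $z$ if $i$ is in a star. Any other closed walk has at least two weak steps and contributes $O(\omega_i)$. Therefore
\begin{equation}
-z\Delta-C\|Z\|(\|Z\|+\sqrt B)\le A\le-\tfrac12\Delta+C\|Z\|(\|Z\|+\sqrt B). \label{Abound}
\end{equation}

The last trace in Eq.~(\ref{sumrule}) is treated in the same way. Bad sites contribute at most $C\sqrt B\,\|Z\|$ in total. A good site $i$ contributes a sum over walks of three or four steps to sites $j$ at distance at least 3, each multiplied by a factor bounded by $C|\langle\xi_j|\xi_i\rangle|$. Every such walk has a weak step, and those with two or more give $O(\omega_i)$. If $b$ is the only weak step, the end spins are nearly antiparallel:
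\[
|\langle\xi_j|\xi_i\rangle|=\tfrac12|\bn_i+\bn_j|\le\sqrt{w_b}+\sum_{\text{strong steps }b'}\sqrt{1-w_{b'}} .
\]
The walk itself has modulus at most $\sqrt{w_b}$. Moreover $1-w_{b'}\le\Delta_l$ if $b'$ has a good end $l$, and at most $zB$ bonds have no good end. By the Schwarz inequality and Eq.~(\ref{weak}), the trace is at most $C\|Z\|(\|Z\|+\sqrt\Delta+\sqrt B)$.

Inserting this and Eq.~(\ref{Abound}) in Eqs.~(\ref{sumrule}) and (\ref{bad}) gives $B\le C(\Delta+\|Z\|^2+\sqrt B\,\|Z\|)$, and so $B\le C(\Delta+\|Z\|^2)$. The upper bound in Eq.~(\ref{Abound}) then becomes $A\le C\|Z\|^2-\Delta/4$. The good sites with $z$ strong bonds form a packing $\Pi$, for which $D\le\Delta+\sum\omega_i+zB\le C(\Delta+\|Z\|^2)$. This proves Eq.~(\ref{key}).

We now return to the energy. In terms of the eigenvalues,
\[
\frac A{2z}-(W-zN)=\sum_{a\le N}\frac{(\lambda_a^2-z)^2}z+\sum_{a>N}\Bigl(\frac{\lambda_a^4}z-2\lambda_a^2\Bigr)\ge-2R .
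\]
Hence $W-zN\le CR-cD$. By Eq.~(\ref{G}), $G_{J'}\ge c(R+D)$ for every $J'$ slightly below $J_0$, so $J_c<J_0$. For any $J\in(J_c,J_0)$, $G_J$ is a convex combination of such a $G_{J'}$ and $G_{J_c}\ge0$, and it obeys a bound of the same form. Equation (\ref{G}) now gives $|W-zN|\le CG_J$, while $\bigl|W-z|\Pi|\bigr|\le D$. Thus, for some $c_0>0$ depending on $J$,
\begin{equation}
G_J\ge c_0\bigl(D+\bigl|N-|\Pi|\bigr|\bigr),\qquad J_c<J<J_0 . \label{coercive}
\end{equation}
In particular, $G_J=0$ only for a polaron gas.

To complete (A) we need the explicit bound for the chain. Set $J=17J_0/22$ and $y=\lambda^2$. In units of $J_0/22$, an empty level contributes $34y$ to Eq.~(\ref{G}), and an occupied level contributes $44(\lambda-\sqrt2)^2-10(y-2)$. Both are at least
\[
p(y)=34y-33y^2+10y^3-y^4 .
\]
For the first, $34y-p=y^2[(y-5)^2+8]$. For the second, combine
\begin{gather*}
44(\lambda-\sqrt2)^2\ge\frac{22(y-2)^2}{y+2},\qquad p+10(y-2)=(y-2)^2(y-1)(5-y),\\
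22-(y+2)(y-1)(5-y)=y(y-3)^2+2(y-4)^2\ge0 .
\end{gather*}
It remains to show that $\sum_ap(y_a)\ge0$. Number the bonds consecutively, and let $\sum'$ denote the sum over all translations. Counting closed walks gives $\sum y_a=\sum'w_0$ and
\begin{align*}
\textstyle\sum y_a^2&=\textstyle\sum'\,[w_0^2+2w_0w_1],\\
\textstyle\sum y_a^3&=\textstyle\sum'\,[w_0^3+3w_0w_1(w_0+w_1)+3w_0w_1w_2],\\
\textstyle\sum y_a^4&=\textstyle\sum'\,[w_0^4+w_0w_1(4w_0^2+6w_0w_1+4w_1^2)+4w_0w_1w_2(w_0+2w_1+w_2+w_3)].
\end{align*}
With $v_j=1-w_j$, these rearrange to
\begin{align*}
\textstyle\sum p(y_a)=\textstyle\sum'\bigl\{&10v_{-1}w_0v_1+2w_1w_2(w_0v_3+v_0w_3)+4w_0v_0(w_1w_2+w_{-1}w_{-2})\\
&+w_0v_0\bigl[16+7v_0+v_0^2-(w_{-1}+w_1)(16+4v_0)\\
&\qquad\quad+8w_{-1}w_1-3(w_{-1}v_{-1}+w_1v_1)\bigr]\bigr\}.
\end{align*}
Use $10\ge5(w_{-1}+w_1)$ in the first term, and $w_0v_3+v_0w_3=w_0v_0+w_3v_3+(w_0-w_3)^2$ in the second. The sum of the first line is then at least
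\[
\textstyle\sum'w_0v_0[w_1(5v_2+6w_2)+w_{-1}(5v_{-2}+6w_{-2})]\ge5\sum'w_0v_0(w_{-1}+w_1).
\]
Adding the remaining terms, we find
\[
\textstyle\sum p(y_a)\ge\sum'w_0v_0\bigl[2-v_0+v_0^2+4v_0(v_{-1}+v_1)+8v_{-1}v_1+3v_{-1}^2+3v_1^2\bigr]\ge0 .
\]
Hence $J_c\le17/(88\sqrt2)$, and (A) is proved.

We turn to the magnetization curve (C). Put $s=h/(2zJ)$. The exchange and Zeeman energy of a bond is $2J|\mb_b-s\hh|^2-J-2Js^2$. Without electrons it is minimized by the spin-flopped AF state, which has $\mb_b=s\hh$. Fill a fraction $2zx$ of the box with the second packing in Eq.~(\ref{codes}), with all stars pointing along $\hh$, and the rest with the flopped state. The energy per site is
\begin{equation}
-dJ-\varepsilon x-2xh-(1-2zx)\frac{h^2}{4zJ}. \label{fieldenergy}
\end{equation}
Equation (\ref{linear}) follows if this is also a lower bound. For that it suffices to prove
\begin{equation}
\Phi\equiv2J\sum_b|\mb_b-s\hh|^2-\Tr(T-\mu)_+\ge0,\qquad \mu=\varepsilon+4Jzs-2Jz^2s^2, \label{Phi}
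\end{equation}
for every configuration equal to the flopped state outside a finite set. Here $(\cdot)_+$ is the positive part. From now on $s$ is small, depending only on $d$ and $J$. In particular $0\le\mu-\varepsilon\le c_0$.

The idea is to undo the canting away from the electrons and then apply Eq.~(\ref{coercive}). Let $X$ be the finite set of ends of bonds with $\sqrt{w_b}>\varepsilon/(2z)$, and let $X_r$ be its neighborhood of radius $r$. Fix an integer $\ell\ge4/(\varepsilon c_0)$. Define unit vectors $\bn_i'$ and lengths $r_i$ by
\[
r_i\bn_i'=\bn_i\quad(i\in X_\ell),\qquad r_i\bn'_i=\bn_i-s\hh\quad(i\notin X_\ell).
\]
The primed configuration is finite, and $\Pi$ and $D$ will refer to it. Its star bonds have $w_b'>1/2$ and $|\bn_i'-\bn_i|\le2s$, so its stars lie in $X$. Applying Eq.~(\ref{coercive}), with $N$ the number of eigenvalues of $T'$ above $\mu$, gives
\begin{equation}
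2JW'-\Tr(T'-\mu)_+\ge c_0D+(\mu-\varepsilon)|\Pi| . \label{f1}
\end{equation}

The boundaries of $X_0,\dots,X_{\ell-1}$ are disjoint sets of unchanged, non-star bonds. One of them, say that of $X_r$, has $\sum w_b\le D/\ell$. Let $U$ be the block of $T$ across this boundary. The off-diagonal part of $T$ is at most $(2/\varepsilon)UU^\dagger\oplus(\varepsilon/2)$ as an operator, and the block outside $X_r$ is at most $\varepsilon/2$. The block inside $X_r$ is a principal submatrix of $T'$. Since $\Tr(\cdot)_+$ is monotone and subadditive,
\begin{equation}
\Tr(T-\mu)_+\le\Tr(T'-\mu)_++\frac{2D}{\varepsilon\ell}\le\Tr(T'-\mu)_++\tfrac12c_0D. \label{f2}
\end{equation}

For the classical energy, let $\theta_b\in\{0,\frac12,1\}$ be the fraction of the ends of $b$ lying in $X_\ell$. Then
\[
\mb_b-s\hh=\tfrac12(r_i\bn_i'+r_j\bn_j')-\theta_bs\hh .
\]
The square of the first vector on the right is at least $r_ir_jw_b'$. This equals $w_b'$ if $\theta_b=1$, and is at least $(1-2s)w_b'$ otherwise. For $j\notin X_\ell$, the relation $r_j^2-1=-2r_jsn_j'^\parallel-s^2$ implies $(r_j-1)n_j'^\parallel\le s^2$. On a bond with $\theta_b=\frac12$, replacing $r_j$ by 1 in the cross term thus costs at most $s^3/2$, which is covered by the term $\theta_b^2s^2=s^2/4$. If $L$ is the number of bonds with $\theta_b=1$, we obtain
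\[
\sum_b|\mb_b-s\hh|^2\ge W'-2sD-2s\sum_b\theta_bm_b'^\parallel+s^2L .
\]
Together with Eqs.~(\ref{f1}) and (\ref{f2}), this gives
\begin{equation}
\Phi\ge(\tfrac12c_0-4Js)D+4Js\Bigl(\Theta-\sum_{b\ \text{non-star}}\theta_bm_b'^\parallel\Bigr)+2Js^2\bigl(L-z^2|\Pi|\bigr). \label{f3}
\end{equation}
Here $\Theta$ measures the misalignment of the polarons. It is the sum over star bonds of
\[
\Theta_b=1-m_b^\parallel=\tfrac14\bigl(|\bn_i-\hh|^2+|\bn_j-\hh|^2\bigr).
\]

To bound the non-star sum, let $\tau_i=\min_\pm|\bn_i\pm\hh|$ for $i\in X_\ell$. Across a bond inside $X_\ell$, $\tau$ changes by at most $2\sqrt{D_b}$. A site $j\in X$ either touches a star bond, and then $\tau_j^2\le4\Theta_b$, or touches a non-star bond with $w_b>(\varepsilon/2z)^2$, and then $\tau_j^2\le2\le CD_b$. Every site of $X_\ell$ is within $\ell$ steps of $X$, so $\sum\tau_i^2\le C(\Theta+D)$. Since $\mb_b'\cdot\bn_i'=w_b'$ at either end $i$ of $b$, we have $|m_b'^\parallel|\le w_b'+\tau_i\sqrt{w_b'}$ for an end $i\in X_\ell$. The non-star sum is therefore at most
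\[
D+C\sqrt{D(\Theta+D)}\le\tfrac12\Theta+CD .
\]

Finally, exactly $z^2$ bonds touch the outer sites of each star, and all of them have $\theta_b=1$. A bond $b$ is counted twice only if it joins the outer ends of bonds $b_1,b_2$ of two different stars. In that case
\[
\tfrac12(1-w_b)\le1-\sqrt{w_b}\le1-m_b^\parallel\le\Theta_{b_1}+\Theta_{b_2}.
\]
There are thus at most $D+2z\Theta$ such bonds, and $L\ge z^2|\Pi|-D-2z\Theta$. Equation (\ref{f3}) becomes
\[
\Phi\ge(\tfrac12c_0-Cs)D+2Js(1-2zs)\Theta ,
\]
which is nonnegative for small $s$. This proves (C).

Two cases of (B) are not contained in (C). In each we give a polaron gas with the stated moment $M_0$, and show that the total moment $\mathcal M=(2/z)\sum_bm_b^\parallel$ of any configuration obeys
\begin{equation}
\mathcal M\le M_0V+C\sqrt{VG_J}. \label{moment}
\end{equation}
Minimizing $G_J-h\mathcal M$ then gives $\mathcal E(x,h)=\mathcal E(x,0)-M_0h+O(h^2)$, as required.

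First let $J\ge J_0$ and $x\le1/(2z)$. Rotating a central spin changes the moment by a vector of length $2u$. With all centers on one sublattice, these vectors can all be taken along $\hh$, giving $2ux$ per site. For the bound, multiply $\phi$ on the right by the Pauli matrix $\sigma^\parallel$. We have $\Tr\,\Omega T^2=2W$ and $\sum_{ij}T_{ij}\rho(j-i)\langle\xi_j|\sigma^\parallel|\xi_i\rangle=\sqrt z\,\mathcal M$. Substituting $T^3=\lambda_*^2T+Z$, we get
\[
0\le\overline{\|T^2\phi-\lambda_*T\phi\,\sigma^\parallel\|^2}\le4\lambda_*^2W-2\lambda_*^3\sqrt z\,\mathcal M+C\sqrt V\,\|Z\| .
\]
Since $W\le\lambda_*^2N+C\sqrt{VR}$ and $G_J=2JR$, this is Eq.~(\ref{moment}) with $M_0=2ux$.

Second, let $J_c<J<J_0$ and $1/(2z)\le x\le1/(z+1)$. The first packing in Eq.~(\ref{codes}) occupies both sublattices equally and has no moment. The second has moment $1/z$ per site. Their mixture attains Eq.~(\ref{tent}). For the bound, let $S_\Pi=\sum_{o\in\Pi}n_o^\parallel$. Up to errors $O(\sqrt{VD})$, summing over bonds gives $\mathcal M=2S_\Pi$, while summing over sites gives $\mathcal M\ge(z+1)S_\Pi-[V-(z+1)|\Pi|]$. Eliminating $S_\Pi$ and using Eq.~(\ref{coercive}) gives Eq.~(\ref{moment}). This completes the proof.

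The square lattice is a real exception to the uniqueness in (A). A checkerboard of FM $2\times2$ plaquettes, an island phase of the kind studied in Ref.~\cite{islands}, has four FM bonds and an occupied level $-2$ per plaquette. Its energy per electron equals that of the five-site polaron.

The results give a definite meaning to the two terms of $M=M_0+\chi H$. In zero field the polarons may occupy any packing. In a weak field the minimum (\ref{fieldenergy}) is reached by gathering them into a ferrimagnetic crystal, which carries all of $M_0$. The susceptibility comes entirely from the remaining flopped AF region. On the cubic lattice,
\[
M=2x+(1-12x)\frac{h}{12J}\qquad(x\le1/12),
\]
and $M_0$ falls linearly to zero between $x=1/12$ and $x=1/7$. Counting $3\mu_B$ per core spin and $1\mu_B$ for the electron, each polaron carries $7\mu_B$, which is the slope reported near $x=0.07$ in Ref.~\cite{act}. The comparison is only suggestive, because the model omits orbital degeneracy, lattice distortions and Coulomb forces. Equation (\ref{linear}) reproduces neither the small initial slope of $M_0$ nor the enhancement of $\chi$ measured in the doped samples.

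The exact position of the threshold remains open. For the chain, our bounds are consistent with the numerical value $J_c\simeq0.12$ of Ref.~\cite{vallejo}. The coupling $J=0.05$ used in Ref.~\cite{act} lies below it, outside the phase described here. For $d\ge3$ the proof gives no numerical value for $J_0-J_c$, and it gives none for $h_0$ in any dimension. Numerical estimates of both would show how wide the range of Eq.~(\ref{linear}) is.

\begin{thebibliography}{99}
\bibitem{act} H. Aliaga, M. T. Causa, M. Tovar, and B. Alascio, arXiv:cond-mat/0108284.
\bibitem{batista} C. D. Batista, J. Eroles, M. Avignon, and B. Alascio, Phys. Rev. B \textbf{58}, R14689 (1998).
\bibitem{koshibae} W. Koshibae, M. Yamanaka, M. Oshikawa, and S. Maekawa, Phys. Rev. Lett. \textbf{82}, 2119 (1999).
\bibitem{vallejo} E. Vallejo, F. L\'opez-Ur\'ias, O. Navarro, and M. Avignon, arXiv:1401.7656.
\bibitem{chen} Y.-R. Chen and P. B. Allen, arXiv:cond-mat/0101354.
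\bibitem{meskine} H. Meskine, T. Saha-Dasgupta, and S. Satpathy, Phys. Rev. Lett. \textbf{92}, 056401 (2004).
\bibitem{daghofer} M. Daghofer \emph{et al.}, arXiv:cond-mat/0410274.
\bibitem{codes} S. W. Golomb and L. R. Welch, SIAM J. Appl. Math. \textbf{18}, 302 (1970); T. Etzion, IEEE Trans. Inf. Theory \textbf{57}, 7473 (2011).
\bibitem{peierls} S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Sov. Phys. JETP \textbf{56}, 212 (1982); T. Kennedy and E. H. Lieb, Phys. Rev. Lett. \textbf{59}, 1309 (1987).
\bibitem{islands} H. Aliaga, B. Normand, K. Hallberg, M. Avignon, and B. Alascio, Phys. Rev. B \textbf{64}, 024422 (2001).
\end{thebibliography}

\end{document}
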